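\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Div}{div}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\allowdisplaybreaks

\begin{document}
\title[A short proof for the Euler-alignment system with pressure]
{A short proof of global well-posedness and optimal decay for the Euler-alignment system with pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

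\begin{abstract}
We consider the compressible Euler system in $\R^N$ with a strongly singular alignment force of order $\alpha\in(0,1]$. Bai, Tan and Xue showed that small $H^s$ data generate global solutions, and they found the optimal decay rates of global solutions that stay bounded in $H^s$. We give a short proof of both theorems, with no smallness assumption in the second. When the momentum is taken as an unknown, the nonlinearity enters only the damped equation, and at low frequencies it is dominated by the symbol of the damping. The physical energy, one cross term and a Nash-type inequality then replace the spectral analysis and the coupled time-weighted estimates.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the Euler-alignment system with pressure on $\R_+\times\R^N$,
\begin{equation}\label{EAS}
\begin{cases}
\partial_t\rho+\Div(\rho u)=0,\\
\partial_t(\rho u)+\Div(\rho u\otimes u)+\nabla\rho^\gamma=\D(u,\rho),\\
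(\rho,u)|_{t=0}=(\rho_0,u_0),
\end{cases}
\end{equation}
for a density $\rho$ and a velocity $u$, with $\gamma\ge1$. The alignment force is
\begin{equation}\label{force}
\D(u,\rho)(x)=-\rho(x)\,\mathrm{p.v.}\!\int_{\R^N}\phi(x-y)\big(u(x)-u(y)\big)\rho(y)\dd y,
\qquad \phi(x)=\frac{\mu\,c_{\alpha,N}}{|x|^{N+\alpha}}.
\end{equation}
Here $\mu>0$, and $c_{\alpha,N}>0$ is the constant for which $\D(u,1)=-\mu\Lambda^\alpha u$, where $\Lambda=(-\Delta)^{1/2}$. In operator form,
\begin{equation}\label{B}
\D(u,\rho)=\rho\,B(u,\rho),\qquad B(u,f)\triangleq\mu\big(u\Lambda^\alpha f-\Lambda^\alpha(fu)\big).
\end{equation}

The system is a hydrodynamic model of flocking, in which the singularity of $\phi$ acts as a fractional viscosity. Without pressure, this viscosity keeps all smooth non-vacuous solutions on the one-dimensional torus regular \cite{DKRT,ST}. In higher dimensions it does so for small data \cite{DMPW,Shv}.

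In the presence of pressure, Chen, Tan and Tong \cite{CTT} developed the local theory and obtained small global solutions on the torus. Bai, Miao, Tan and Xue \cite{BMTX} treated $\R^N$ for $\alpha\in(1,2)$ in critical Besov spaces. The range $\alpha\in(0,1]$ is the subject of the paper of Bai, Tan and Xue \cite{BTX}, whose two theorems we reprove here. More recently, Choi and Jung \cite{CJ} constructed small global solutions for $N\ge2$ at lower regularity and uniformly in the Mach number. Their estimate controls $\nabla\rho$ in $L^2_{t,x}$, rather than $\Lambda^{1-\alpha/2}\rho$, and their main theorems do not address decay rates.

From now on $0<\alpha\le1$ and $s>\frac N2+1$. A \emph{strong solution} on a time interval $J$ is a solution of \eqref{EAS} with $\rho>0$ and $(\rho-1,u)\in C(J;H^s)$. The first theorem is \cite[Theorem 1.1]{BTX}.

\begin{theorem}[Global well-posedness]\label{thm:global}
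Let $N\ge1$. There is $\varepsilon>0$ such that, whenever $\|(\rho_0-1,u_0)\|_{H^s}<\varepsilon$, the problem \eqref{EAS} has exactly one global strong solution. It satisfies
\[
(\rho-1,u)\in C_b(\R_+;H^s),\quad
\Lambda^{1-\frac\alpha2}\rho\in L^2(\R_+;H^{s+\alpha-1}),\quad
\Lambda^{\frac\alpha2}u\in L^2(\R_+;H^s).
\]
\end{theorem}

The second theorem is \cite[Theorem 1.2]{BTX}. We write $\langle t\rangle=1+t$ and $\mathbb P=\mathrm{Id}-\nabla\Delta^{-1}\Div$.

\begin{theorem}[Asymptotic behavior]\label{thm:decay}
Let $N\ge2$ and $(\rho_0-1,u_0)\in H^s\cap L^1$. Every global strong solution of \eqref{EAS} with $\sup_{t\ge0}\|(\rho-1,u)(t)\|_{H^s}<\infty$ has the following properties for $t\ge0$.
\begin{enumerate}
\item In $L^2$,
\[
\|\rho(t)-1\|_{L^2}\lesssim\langle t\rangle^{-\frac{N}{2(2-\alpha)}},\qquad
\|u(t)\|_{L^2}\lesssim\langle t\rangle^{-\frac{N+2(1-\alpha)}{2(2-\alpha)}}.
\]
\item In stronger norms,
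\[
\|(\rho-1,u)(t)\|_{L^\infty}\lesssim\langle t\rangle^{-\frac{N}{2-\alpha}},\qquad
\|\nabla\rho(t)\|_{L^2}+\|\Lambda^\alpha u(t)\|_{L^2}\lesssim\langle t\rangle^{-\frac{N+2}{2(2-\alpha)}}.
\]
\item If $\alpha\ge\frac{2N}{3N+2}$, then $\|\mathbb Pu(t)\|_{L^2}\lesssim\langle t\rangle^{-\frac N{2\alpha}}$.
\item If $\alpha<1$, $\int(\rho_0-1)\dd x\ne0$ and $\int\rho_0u_0\dd x\ne0$, then
\[
\|\rho(t)-1\|_{L^2}\gtrsim\langle t\rangle^{-\frac{N}{2(2-\alpha)}},\qquad
\|u(t)\|_{L^2}\gtrsim\langle t\rangle^{-\frac{N+2(1-\alpha)}{2(2-\alpha)}}.
\]
\end{enumerate}
The implicit constants may depend on the solution, but not on $t$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:decay} assumes neither smallness nor a lower bound on $\rho$ that is uniform in time. The argument for it in the arXiv version of \cite{BTX} applies Gronwall's lemma to an inequality $Y(t)\le C+\int_0^tW(t,\tau)Y(\tau)\dd\tau$ with $\sup_t\int_0^tW\dd\tau<\infty$. Without smallness such an inequality need not keep $Y$ bounded, as $W=2e^{\tau-t}$ shows. We do not use this step. Large solutions are covered by Lemma \ref{lem:small} and Proposition \ref{prop:rough}.
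\end{remark}

The proofs in \cite{BTX} rely on separate cross terms for $L^2$ and $\dot H^s$, a case-by-case study of the Green matrix, and a coupled family of time-weighted norms. Three observations about the momentum $m=\rho u$ allow us to avoid these.
\begin{enumerate}
\item[(i)] The $L^2$ estimate is the exact energy law, and a single cross term between $\rho-1$ and $m$ yields the dissipation of the density at all frequencies. The same cross term gives the decay of the linearized flow, so no eigenvalues are computed.
\item[(ii)] Let $E=\|(\rho-1,u)\|_{H^s}^2$. For the unknowns $(\rho-1,m)$ the nonlinearity occurs only in the damped equation, and its Fourier transform is $O(|\xi|^\alpha E)$ for $|\xi|\le1$. As a result, the supremum $M$ of the squared Fourier transform of the solution over $|\xi|\le1$ obeys $M\lesssim1+M^{(2-\alpha)/N}$. This inequality is sublinear, so it bounds $M$ for data of any size.
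\item[(iii)] It follows that $E\lesssim\langle t\rangle^{-N/(2-\alpha)}$. This rate is integrable and at least as fast as every rate in parts (1) and (2). One use of Duhamel's formula therefore gives all of them.
\end{enumerate}

The individual tools are known. Cross terms go back to Shizuta and Kawashima \cite{SK} and appear for related systems in \cite{STW,CTT}. Ours has the same orders at low and high frequencies as the two in \cite{BTX}, and we also follow \cite{BTX} in the estimate of $\mathbb Pu$. Momentum variables are standard for the compressible Navier--Stokes equations \cite{HZ}. The frequency splitting in (ii) is that of Nash \cite{Nash} and Schonbek \cite{Sch}. For compressible Navier--Stokes flows, decay without smallness of the low frequencies is proved in \cite{XX}, and decay of large bounded solutions is derived from the energy law in \cite{HHW}. Lemma \ref{lem:small} is an instance of LaSalle's invariance principle. The lower bound uses an analogue of the effective velocity of \cite{Has}, and it reflects the diffusion phenomenon for structurally damped waves \cite{Kar,DE}.

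Section \ref{sec:prelim} lists the results that we quote, namely three calculus inequalities and the local existence theorem, which is also the starting point of \cite{BTX}. Theorem \ref{thm:global} is proved in Section \ref{sec:global} and Theorem \ref{thm:decay} in Section \ref{sec:decay}.

\section{Preliminary}\label{sec:prelim}
We use $\wh f(\xi)=\int e^{-ix\cdot\xi}f\dd x$ and $\|f\|_{\dot H^\sigma}=\|\Lambda^\sigma f\|_{L^2}$, and we set
\[
\beta\triangleq2-\alpha,\qquad r\triangleq|\xi|,\qquad \omega\triangleq\min\{r^\alpha,r^\beta\},\qquad
\|f\|_X^2\triangleq\int\omega\,\langle r\rangle^{2s}|\wh f|^2\dd\xi .
\]
Thus $\omega=r^\beta$ for $r\le1$, $\omega=r^\alpha$ for $r\ge1$, and $\omega\le r$ everywhere. Moreover,
\begin{equation}\label{X}
\|f\|_X\sim\|f\|_{\dot H^{1-\frac\alpha2}}+\|f\|_{\dot H^{s+\frac\alpha2}}
\sim\|\Lambda^{1-\frac\alpha2}f\|_{H^{s+\alpha-1}}\lesssim\|\Lambda^{\frac\alpha2}f\|_{H^s}.
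\end{equation}
In particular, $\|f\|_X$ controls $\|f\|_{\dot H^\sigma}$ for $s-\frac\alpha2\le\sigma\le s+\frac\alpha2$.

Fix $\nu\in(1,2)$ with $\nu<s-\frac N2$. The H\"older space $C^\nu=C^{1,\nu-1}$ is an algebra. By Sobolev embedding and interpolation, there is $\theta\in(0,1)$ such that
\begin{equation}\label{holder}
\|\Lambda^\alpha f\|_{L^\infty}\lesssim\|f\|_{C^\nu}\lesssim\|f\|_{L^q}^\theta\|f\|_{H^s}^{1-\theta},\qquad q\in\{2,\infty\}.
\end{equation}

The next lemma is the homogeneous form of \cite[Lemmas X1 and X4]{KP} and \cite[Theorem 2.87]{BCD}. It follows from those statements by applying them to $f(\lambda\,\cdot)$, $g(\lambda\,\cdot)$ and letting $\lambda\to\infty$.

\begin{lemma}\label{lem:calculus}
Let $\sigma>0$ and $f,g\in H^\sigma\cap L^\infty$. Let $\Phi$ be smooth near a compact interval containing the range of $f$, with $\Phi(0)=0$. Then
\[
\|fg\|_{\dot H^\sigma}\lesssim\|f\|_{L^\infty}\|g\|_{\dot H^\sigma}+\|f\|_{\dot H^\sigma}\|g\|_{L^\infty},\qquad
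\|\Phi(f)\|_{\dot H^\sigma}\lesssim\|f\|_{\dot H^\sigma},
\]
where the last constant depends on $\Phi$ and on the interval. For $f\in H^s$ and $g\in H^{s-1}$,
\[
\|[\Lambda^s,f]g\|_{L^2}\lesssim\|\nabla f\|_{L^\infty}\|g\|_{\dot H^{s-1}}+\|f\|_{\dot H^s}\|g\|_{L^\infty}.
\]
\end{lemma}

By \eqref{X}, the product and composition estimates also hold with $X$ in place of $\dot H^\sigma$. Using \eqref{holder} as well, we get
\begin{equation}\label{product}
\|fg\|_X+\|f\Lambda^\alpha g\|_{\dot H^{s-\frac\alpha2}}\lesssim\|f\|_{C^\nu}\|g\|_X+\|f\|_X\|g\|_{C^\nu}.
\end{equation}

We need two elementary integrals. By scaling, for $b,c>0$, $k\ge0$ and $q\in\{1,2\}$,
\begin{equation}\label{heat}
\big\|r^ke^{-cr^bt}\big\|_{L^q(r\le1)}\lesssim\langle t\rangle^{-\frac{N/q+k}{b}}.
\end{equation}
If $0\le q_1\le q_2$ and $q_2>1$, then
\begin{equation}\label{conv}
\int_0^t\langle t-\tau\rangle^{-q_1}\langle\tau\rangle^{-q_2}\dd\tau\lesssim\langle t\rangle^{-q_1}.
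\end{equation}
This is clear on $[0,t/2]$, and on $[t/2,t]$ the integrand is at most $\langle\tau\rangle^{-q_1}\langle t-\tau\rangle^{-q_2}$.

The local theory is \cite[Theorem 2.1]{CTT}, taken on $\R^N$ with zero damping. It is written there for a smooth function of $\rho$ and with $\mu=1$, a normalization that plays no role. We use only the following weaker form of its continuation criterion.

\begin{proposition}[\cite{CTT}]\label{prop:local}
Let $\sigma\ge s$, $(\rho_0-1,u_0)\in H^\sigma$ and $\inf\rho_0>0$. Then \eqref{EAS} has a solution with $\rho>0$ and $(\rho-1,u)\in C([0,T^*);H^\sigma)$ on a maximal interval. If $T^*<\infty$, then $\|(\rho-1,u)\|_{C^\nu}+\|1/\rho\|_{L^\infty}$ is unbounded on $[0,T^*)$.
\end{proposition}

\section{Global well-posedness}\label{sec:global}
Set
\[
a\triangleq\rho-1,\qquad m\triangleq\rho u,\qquad U\triangleq(a,u),\qquad V\triangleq(a,m).
\]
A strong solution has $U\in C^1(J;H^{s-1})$, and $\rho$ is bounded away from zero on compact time intervals. With $\kappa\triangleq\gamma\rho^{\gamma-2}$, the system for $U$ is
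\begin{equation}\label{sysU}
\begin{cases}
\partial_ta+u\cdot\nabla a+\rho\Div u=0,\\
\partial_tu+u\cdot\nabla u+\kappa\nabla a=B(u,\rho)=-\mu\Lambda^\alpha u+B(u,a).
\end{cases}
\end{equation}
The system for $V$ is
\begin{equation}\label{sysV}
\begin{cases}
\partial_ta+\Div m=0,\\
\partial_tm+\gamma\nabla a=\D-\Div\Sigma,
\end{cases}
\qquad \Sigma\triangleq m\otimes u+(\rho^\gamma-1-\gamma a)\,\mathrm{Id},
\end{equation}
where, by \eqref{B},
\begin{equation}\label{Dm}
\D=\D(u,\rho)=-\mu\Lambda^\alpha m+\mu\big(m\Lambda^\alpha a-a\Lambda^\alpha m\big).
\end{equation}

Symmetrizing \eqref{force} in $x$ and $y$ gives, for $v\in H^1$,
\begin{equation}\label{form}
\int\D\cdot v\dd x=-\frac12\iint\phi(x-y)\rho(x)\rho(y)\big(u(x)-u(y)\big)\cdot\big(v(x)-v(y)\big)\dd x\dd y .
\end{equation}
Let $\K\triangleq-\int\D\cdot u\dd x\ge0$. We compare \eqref{form} with the case $\rho\equiv1$, and then apply the Cauchy--Schwarz inequality and duality. This gives
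\begin{equation}\label{K}
\mu(\inf\rho)^2\|u\|_{\dot H^{\frac\alpha2}}^2\le\K\le\mu(\sup\rho)^2\|u\|_{\dot H^{\frac\alpha2}}^2,\qquad
\|\D\|_{\dot H^{-\frac\alpha2}}^2\le\mu(\sup\rho)^2\,\K .
\end{equation}
Let $\Pi(\rho)\triangleq\gamma\int_1^\rho(\rho-z)z^{\gamma-2}\dd z\ge0$. Multiplying the equations \eqref{EAS} by $\Pi'(\rho)-\frac12|u|^2$ and $u$, we obtain the energy law
\begin{equation}\label{energy}
\ddt\E_0+\K=0,\qquad \E_0\triangleq\int\Big(\frac12\rho|u|^2+\Pi(\rho)\Big)\dd x .
\end{equation}

\subsection{The linearized system}
The following cross term serves for both the nonlinear and the linearized system.

\begin{lemma}\label{lem:cross}
Fix $\xi\ne0$, and suppose that $\partial_t\wh a+i\xi\cdot\wh m=0$ and $\partial_t\wh m+i\gamma\xi\wh a=\wh G$. Then $I\triangleq\omega r^{-2}\Re\big(i\wh a\,\xi\cdot\overline{\wh m}\big)$ satisfies
\[
|I|\le|\wh a||\wh m|,\qquad
\partial_tI+\tfrac12\omega|\wh a|^2\le\omega|\wh m|^2+\omega r^{-2}|\wh G|^2 .
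\]
\end{lemma}

\begin{proof}
The first bound holds because $\omega\le r$. For the second, differentiate:
\[
\partial_tI=\omega r^{-2}\Big(|\xi\cdot\wh m|^2-\gamma r^2|\wh a|^2+\Re\big(i\wh a\,\xi\cdot\overline{\wh G}\big)\Big).
\]
Now use Young's inequality and $\gamma\ge1$.
\end{proof}

Denote by $\mathcal S(t)$ the solution operator of the linear system
\[
\partial_ta+\Div m=0,\qquad\partial_tm+\gamma\nabla a+\mu\Lambda^\alpha m=0 .
\]

\begin{lemma}\label{lem:linear}
There is $c>0$ such that $(a,m)=\mathcal S(t)f$ satisfies
\[
|\wh a|+|\wh m|\lesssim e^{-c\omega t}|\wh f|,\qquad\text{and}\qquad
|\wh m|\lesssim\big(e^{-\mu r^\alpha t}+r^{1-\alpha}e^{-cr^\beta t}\big)|\wh f|\quad\text{for }r\le1 .
\]
\end{lemma}

\begin{proof}
We have $\partial_t(\gamma|\wh a|^2+|\wh m|^2)=-2\mu r^\alpha|\wh m|^2$. Apply Lemma \ref{lem:cross} with $\wh G=-\mu r^\alpha\wh m$. Since $\omega\le r^\alpha$ and $\omega r^{2\alpha-2}\le r^\alpha$, the function $L=\gamma|\wh a|^2+|\wh m|^2+\eta I$ obeys
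\[
\partial_tL\le-\big(2\mu-\eta(1+\mu^2)\big)r^\alpha|\wh m|^2-\tfrac\eta2\omega|\wh a|^2 .
\]
For small $\eta>0$ we have $L\sim|\wh a|^2+|\wh m|^2$, and the first bound follows. We may take $c\le\mu/2$. For $r\le1$ the equation for $\wh m$ then gives
\[
|\wh m(t)|\lesssim\Big(e^{-\mu r^\alpha t}+r\int_0^te^{-\mu r^\alpha(t-\tau)}e^{-cr^\beta\tau}\dd\tau\Big)|\wh f|,
\]
and the integral is at most $\frac2\mu r^{-\alpha}e^{-cr^\beta t}$.
\end{proof}

\subsection{A priori estimates}
We first record the usual symmetrization of \eqref{sysU}.

\begin{lemma}\label{lem:sym}
Let $(\rho,u)$ be a strong solution on $[0,T]$, and let $(b,w)\in C([0,T];H^1)\cap C^1([0,T];L^2)$ solve
\[
\partial_tb+u\cdot\nabla b+\rho\Div w=f,\qquad\partial_tw+u\cdot\nabla w+\kappa\nabla b=g .
\]
Then, for $j\in\{0,1\}$ and with $C$ depending on upper bounds for $\rho$ and $1/\rho$,
\[
\frac12\ddt\int\rho^j\Big(\frac\kappa\rho b^2+|w|^2\Big)\dd x
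\le C\|\nabla U\|_{L^\infty}\|(b,w)\|_{L^2}^2+\int\rho^j\Big(\frac\kappa\rho bf+w\cdot g\Big)\dd x .
\]
\end{lemma}

\begin{proof}
Multiply the equations by $\rho^{j-1}\kappa b$ and $\rho^jw$, and integrate. The coupling terms add up to $\int\rho^j\kappa\Div(bw)\dd x=-\int bw\cdot\nabla(\rho^j\kappa)\dd x$. For the transport terms, use the identity $\partial_th(\rho)+\Div(h(\rho)u)=(h(\rho)-\rho h'(\rho))\Div u$, valid for smooth $h$.
\end{proof}

\begin{lemma}\label{lem:stab}
Two strong solutions $U^1,U$ on $[0,T]$ satisfy
\[
\sup_{[0,T]}\|U^1-U\|_{L^2}\le C\|U^1(0)-U(0)\|_{L^2},
\]
where $C$ depends only on upper bounds for $T$, the two $H^s$ norms, $1/\rho^1$ and $1/\rho$.
\end{lemma}

\begin{proof}
The difference $(b,w)=U^1-U$ solves the system of Lemma \ref{lem:sym} with the coefficients of $U^1$, and with
\[
f=-w\cdot\nabla a-b\Div u,\qquad
g=B(w,\rho^1)+B(u,b)-w\cdot\nabla u-(\kappa^1-\kappa)\nabla a .
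\]
Take $j=1$. By \eqref{form}, $\int\rho^1w\cdot B(w,\rho^1)\dd x\le0$. Since $\big||\xi|^\alpha-|\zeta|^\alpha\big|\le|\xi-\zeta|^\alpha$, we have
\begin{equation}\label{Bhat}
|\wh{B(u,b)}|\lesssim(r^\alpha|\wh u|)*|\wh b|,
\end{equation}
and so $\|B(u,b)\|_{L^2}\lesssim\|u\|_{H^s}\|b\|_{L^2}$. The remaining terms in $f$ and $g$ are also $O(\|(b,w)\|_{L^2})$ in $L^2$, and Gronwall's lemma applies.
\end{proof}

The main estimate requires smallness in $C^\nu$ only. This will let us apply it to large solutions in Section \ref{sec:decay}.

\begin{proposition}\label{prop:apriori}
There are $\delta_0\in(0,\frac14]$ and $C_0\ge1$, depending only on $N,s,\alpha,\gamma,\mu$, with the following property. If a strong solution satisfies $\|U\|_{C^\nu}\le\delta_0$ on $[t_1,t_2]$, then
\begin{equation}\label{apriori}
\|U(t_2)\|_{H^s}^2+\int_{t_1}^{t_2}\Big(\|a\|_X^2+\|\Lambda^{\frac\alpha2}u\|_{H^s}^2\Big)\dd t\le C_0\|U(t_1)\|_{H^s}^2 .
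\end{equation}
\end{proposition}

\begin{proof}
In Steps 1--3 we assume that $U\in C([t_1,t_2];H^{s+1})$ and $\|U\|_{C^\nu}\le\delta\le\frac12$. Then $\frac12\le\rho\le\frac32$, and the constants below do not depend on $\delta$.

\smallskip\noindent\textbf{Step 1}: $\dot H^s$-estimate.
The pair $(b,w)=\Lambda^sU$ solves the system of Lemma \ref{lem:sym} with $g=-\mu\Lambda^\alpha w+\Lambda^sB(u,a)+g_1$ and
\[
f=-[\Lambda^s,u]\cdot\nabla a-[\Lambda^s,a]\Div u,\qquad
g_1=-[\Lambda^s,u]\cdot\nabla u-[\Lambda^s,\kappa-\gamma]\nabla a .
\]
Lemma \ref{lem:calculus} gives $\|(f,g_1)\|_{L^2}\lesssim\delta\|U\|_{\dot H^s}$. By \eqref{product},
\[
\Big|\int w\cdot\Lambda^sB(u,a)\dd x\Big|\le\|u\|_{\dot H^{s+\frac\alpha2}}\|B(u,a)\|_{\dot H^{s-\frac\alpha2}}\lesssim\delta\|U\|_X^2 .
\]
Taking $j=0$, we obtain
\begin{equation}\label{top}
\ddt\E_s+\mu\|u\|_{\dot H^{s+\frac\alpha2}}^2\le C\delta\|U\|_X^2,\qquad
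\E_s\triangleq\frac12\int\Big(\frac\kappa\rho|\Lambda^sa|^2+|\Lambda^su|^2\Big)\dd x .
\end{equation}

\smallskip\noindent\textbf{Step 2}: Dissipation of the density.
Apply Lemma \ref{lem:cross} to \eqref{sysV}, and let $\mathcal I\triangleq\int\langle r\rangle^{2s}I\dd\xi$. Since $\omega r^{-2}\le r^{-\alpha}$,
\[
\ddt\mathcal I+\frac12\|a\|_X^2\le C\Big(\|m\|_X^2+\|\Sigma\|_X^2+\|\D\|_{\dot H^{-\frac\alpha2}}^2+\|\D\|_{\dot H^{s-\frac\alpha2}}^2\Big).
\]
We have $m=u+au$ and $\rho^\gamma-1-\gamma a=a\Phi(a)$, where $\Phi$ is smooth and $\Phi(0)=0$. Hence Lemma \ref{lem:calculus}, \eqref{product}, \eqref{Dm} and \eqref{K} give
\[
\|m\|_X+\|\D\|_{\dot H^{s-\frac\alpha2}}\lesssim\|u\|_X+\delta\|U\|_X,\qquad
\|\Sigma\|_X\lesssim\delta\|U\|_X,\qquad
\|\D\|_{\dot H^{-\frac\alpha2}}\lesssim\|u\|_{\dot H^{\frac\alpha2}}.
\]
By \eqref{X}, it follows that
\begin{equation}\label{density}
\ddt\mathcal I+\frac12\|a\|_X^2\le C\|\Lambda^{\frac\alpha2}u\|_{H^s}^2+C\delta\|U\|_X^2 .
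\end{equation}

\smallskip\noindent\textbf{Step 3}: $H^s$-estimate.
We have $\E_0+\E_s\sim\|U\|_{H^s}^2$ and $|\mathcal I|\lesssim\|a\|_{H^s}\|m\|_{H^s}\lesssim\|U\|_{H^s}^2$. Put $\E\triangleq\E_0+\E_s+\eta\mathcal I$. Add \eqref{energy}, \eqref{top} and $\eta$ times \eqref{density}, and use $\K\ge\frac\mu4\|u\|_{\dot H^{\alpha/2}}^2$. For a fixed small $\eta>0$ we find $\E\sim\|U\|_{H^s}^2$ and
\[
\ddt\E+c\Big(\|a\|_X^2+\|\Lambda^{\frac\alpha2}u\|_{H^s}^2\Big)\le C\delta\|U\|_X^2 .
\]
By \eqref{X}, we can now fix $\delta$ so small that the right side is absorbed. Integration gives \eqref{apriori}.

\smallskip\noindent\textbf{Step 4}: General strong solutions.
Let $\delta_0\triangleq\delta/2$ and let $U$ be as in the statement. Choose data $U^n(t_1)\in H^{s+1}$ converging to $U(t_1)$ in $H^s$, and let $U^n$ be the $H^{s+1}$ solutions given by Proposition \ref{prop:local}. For large $n$, let $[t_1,T_n]\subset[t_1,t_2]$ be the largest interval on which $U^n$ exists and $\|U^n\|_{C^\nu}\le\delta$. By the continuation criterion, either $T_n=t_2$ or $\|U^n(T_n)\|_{C^\nu}=\delta$.

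Step 3 bounds $U^n$ in $H^s$ on $[t_1,T_n]$, uniformly in $n$. So Lemma \ref{lem:stab} and \eqref{holder} give $\sup_{[t_1,T_n]}\|U^n-U\|_{C^\nu}\to0$. As $\|U\|_{C^\nu}\le\delta/2$, we conclude that $T_n=t_2$ for large $n$. The estimate \eqref{apriori} passes from $U^n$ to $U$ by weak lower semicontinuity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}
Let $C_1$ be the norm of the embedding $H^s\hookrightarrow C^\nu$, and take $\varepsilon=\delta_0/(2C_1\sqrt{C_0})$. Consider the solution of Proposition \ref{prop:local} with $\sigma=s$. Initially $\|U\|_{C^\nu}\le\delta_0/2$. As long as $\|U\|_{C^\nu}\le\delta_0$, the estimate \eqref{apriori} gives $\|U\|_{C^\nu}\le\delta_0/2$. By continuity this bound holds on all of $[0,T^*)$, and therefore $T^*=\infty$. The asserted regularity follows from \eqref{apriori} and \eqref{X}, and uniqueness follows from Lemma \ref{lem:stab}. \qed

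\section{Asymptotic behavior}\label{sec:decay}
Throughout this section the hypotheses of Theorem \ref{thm:decay} are in force, and constants may depend on the solution. We write
\[
E(t)\triangleq\|U(t)\|_{H^s}^2,\qquad p\triangleq N/\beta .
\]
The function $E$ is bounded, and $p>1$ because $\beta<2\le N$.

\subsection{Convergence to the equilibrium}
We show first that the solution eventually enters the range of Proposition \ref{prop:apriori}. This step is not needed for the solutions of Theorem \ref{thm:global}.

\begin{lemma}\label{lem:small}
$\|U(t)\|_{C^\nu}\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{sysV}, \eqref{Dm} and \eqref{holder}, $V$ is bounded and Lipschitz on $\R_+\times\R^N$. Take any $t_n\to\infty$ and $x_n\in\R^N$. Along a subsequence, the translates $V(t_n+\cdot,x_n+\cdot)$ converge locally uniformly on $[0,1]\times\R^N$ to a limit $(\bar\rho-1,\bar m)$. At each time this limit is Lipschitz and square integrable, so it tends to zero at spatial infinity.

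The energy law \eqref{energy} gives $\int_{t_n}^{t_n+1}\K\dd t\to0$. Since
\[
|\rho(y)m(x)-\rho(x)m(y)|^2\le(\sup\rho)^2\rho(x)\rho(y)|u(x)-u(y)|^2,
\]
Fatou's lemma shows that $\bar\rho(t,y)\bar m(t,x)=\bar\rho(t,x)\bar m(t,y)$ for all $t,x,y$. Letting $|y|\to\infty$ gives $\bar m=0$.

Now pass to the limit in the momentum equation of \eqref{EAS}. The translates of $m$ and $m\otimes u$ tend to zero locally uniformly, and those of $\D$ tend to zero as distributions by \eqref{K}. Hence $\nabla\bar\rho^\gamma=0$, which forces $\bar\rho=1$. Thus $V(t_n,x_n)\to0$ along the subsequence. As $(t_n,x_n)$ was arbitrary, $\|V(t)\|_{L^\infty}\to0$. Then $\|U(t)\|_{L^\infty}\to0$, and \eqref{holder} finishes the proof.
\end{proof}

It follows that $\rho$ is bounded away from zero on $\R_+\times\R^N$. By Lemma \ref{lem:calculus}, $\|V\|_{H^s}^2\sim E$ and $\|V\|_X\lesssim\|U\|_X$. Moreover, Proposition \ref{prop:apriori} gives $t_0\ge1$ such that
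\begin{equation}\label{late}
\sup_{\tau\ge t}E(\tau)+\int_t^\infty\|V\|_X^2\dd\tau\lesssim E(t)\qquad\text{for all }t\ge t_0 .
\end{equation}

\subsection{A rough upper bound}
By \eqref{sysV} and \eqref{Dm},
\begin{equation}\label{ode}
\partial_t\wh a+i\xi\cdot\wh m=0,\qquad
\partial_t\wh m+i\gamma\xi\wh a+\mu r^\alpha\wh m=\wh F,
\end{equation}
where $F\triangleq\mu(m\Lambda^\alpha a-a\Lambda^\alpha m)-\Div\Sigma$. Equivalently,
\begin{equation}\label{duhamel}
V(t)=\mathcal S(t)V_0+\int_0^t\mathcal S(t-\tau)\big(0,F(\tau)\big)\dd\tau .
\end{equation}
We have $V_0\in L^1$, and both $m\Lambda^\alpha a-a\Lambda^\alpha m$ and $\Sigma$ belong to $C(\R_+;L^1)$. So \eqref{duhamel} shows that $\wh V$ is continuous in $(t,\xi)$ and that \eqref{ode} holds pointwise.

The Fourier transform of $m\Lambda^\alpha a-a\Lambda^\alpha m$ is
\[
(2\pi)^{-N}\int\big(|\zeta|^\alpha-|\xi-\zeta|^\alpha\big)\,\wh a(\zeta)\,\wh m(\xi-\zeta)\dd\zeta ,
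\]
and the factor in parentheses is at most $r^\alpha$ in absolute value. Also, $\|\Sigma\|_{L^1}+\|\Sigma\|_{H^s}\lesssim E$, and $H^{s-1}$ is an algebra. Therefore
\begin{equation}\label{F}
|\wh F(t,\xi)|\lesssim r^\alpha E(t)\quad\text{for }r\le1,\qquad\|F(t)\|_{H^{s-1}}\lesssim E(t).
\end{equation}

\begin{proposition}\label{prop:rough}
We have $|\wh V(t,\xi)|\lesssim1$ for $t\ge0$ and $r\le1$, and $E(t)\lesssim\langle t\rangle^{-p}$.
\end{proposition}

\begin{proof}
\textbf{Step 1}: The low frequencies.
For $T\ge t_0$, let $M\triangleq1+\sup\{|\wh V(t,\xi)|^2:t\le T,\ r\le1\}$, which is finite. For $r\le1$, \eqref{ode} and \eqref{F} give
\[
\partial_t\big(\gamma|\wh a|^2+|\wh m|^2\big)\le r^\alpha\big(-2\mu|\wh m|^2+CE|\wh m|\big)\lesssim E^2 .
\]
Hence $M\lesssim1+\int_0^TE^2\dd t$, with a constant independent of $T$.

Let $0<R\le1$. Since $\omega\ge R^\beta$ for $r\ge R$, splitting the frequencies at $r=R$ gives
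\[
E\le C_2\big(MR^N+R^{-\beta}\|V\|_X^2\big)\qquad\text{on }[0,T].
\]
We may assume $C_2\ge\sup E$. If $E>0$, choose $R^N=E/(2C_2M)\le1$. This yields the Nash-type inequality
\begin{equation}\label{nash}
E^{1+\frac1p}\lesssim M^{\frac1p}\|V\|_X^2\qquad\text{on }[0,T].
\end{equation}
As $E$ is bounded and $p>1$, we have $E^2\lesssim E^{1+1/p}$. Thus, by \eqref{late},
\[
M\lesssim1+\int_{t_0}^TE^{1+\frac1p}\dd t\lesssim1+M^{\frac1p}.
\]
Since $p>1$, this bounds $M$ independently of $T$.

\smallskip\noindent\textbf{Step 2}: Decay of $E$.
For $t\ge t_0$, \eqref{late} and \eqref{nash} now give
\[
t\,E(2t)^{1+\frac1p}\lesssim\int_t^{2t}E^{1+\frac1p}\dd\tau\lesssim\int_t^{2t}\|V\|_X^2\dd\tau\lesssim E(t).
\]
So $y(t)=t^pE(t)$ satisfies $y(2t)^{1+1/p}\le C_3\,y(t)$ for $t\ge t_0$. If $A\ge C_3^p$, then $y(t)\le A$ implies $y(2t)\le A$. Choosing $A$ to bound $y$ on $[t_0,2t_0]$ as well, we get $y\le A$ on $[t_0,\infty)$.
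\end{proof}

In particular $\|a(t)\|_{L^2}\lesssim\langle t\rangle^{-N/(2\beta)}$, which is the first estimate of Theorem \ref{thm:decay}.

\subsection{Refined upper bounds}
The next proposition contains the rest of parts (1)--(3). Indeed, $\|U\|_{L^\infty}\lesssim\|\wh U\|_{L^1}$, and $\frac N{2\alpha}\le\frac{N+1}\beta$ exactly when $\alpha\ge\frac{2N}{3N+2}$.

\begin{proposition}\label{prop:refined}
For $k\in\{0,\alpha\}$,
\begin{equation}\label{rates}
\|\wh U\|_{L^1}\lesssim\langle t\rangle^{-\frac N\beta},\qquad
\|\nabla U\|_{L^2}\lesssim\langle t\rangle^{-\frac{N+2}{2\beta}},\qquad
\|\Lambda^ku\|_{L^2}\lesssim\langle t\rangle^{-\frac{N+2k+2(1-\alpha)}{2\beta}} .
\end{equation}
In addition, $\|\mathbb Pu\|_{L^2}\lesssim\langle t\rangle^{-\min\{\frac N{2\alpha},\frac{N+1}\beta\}}$.
\end{proposition}

\begin{proof}
\textbf{Step 1}: Proof of \eqref{rates}.
Set $\|f\|_Z\triangleq\|\wh f\|_{L^\infty(r\le1)}+\|f\|_{H^{s-1}}$. We claim that $\mathcal S(t)f$ and its momentum component obey the bounds \eqref{rates} in place of $U$ and $u$, with the factor $\|f\|_Z$ on the right.

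For $r\ge1$, Lemma \ref{lem:linear} provides the factor $e^{-ct}$, and $\|\wh f\|_{L^1}+\|f\|_{H^1}\lesssim\|f\|_{H^{s-1}}$ because $s-1>\frac N2\ge1$. For $r\le1$, the claim follows from Lemma \ref{lem:linear} and \eqref{heat}. Here the term $e^{-\mu r^\alpha t}$ contributes the exponent $\frac{N+2k}{2\alpha}$. This is at least $\frac{N+2k+2(1-\alpha)}{2\beta}$, since $(N+2k)(1-\alpha)\ge\alpha(1-\alpha)$.

By \eqref{F} and Proposition \ref{prop:rough}, $\|F(\tau)\|_Z\lesssim\langle\tau\rangle^{-p}$. Every exponent in \eqref{rates} is at most $p$, because $N\ge2$. Hence \eqref{duhamel} and \eqref{conv} give \eqref{rates} for $V$ and $m$. The same bounds hold for $U$ and $u$, since $\|m-u\|_{H^s}=\|au\|_{H^s}\lesssim\langle t\rangle^{-p}$.

\smallskip\noindent\textbf{Step 2}: The incompressible part.
The term $\kappa\nabla a$ in \eqref{sysU} is a gradient, so
\[
\partial_t\mathbb Pu+\mu\Lambda^\alpha\mathbb Pu=\mathbb PH,\qquad H\triangleq B(u,a)-u\cdot\nabla u .
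\]
By \eqref{Bhat}, $|\wh H|\lesssim|\wh U|*\big((r^\alpha+r)|\wh u|\big)$. Young's inequality, Proposition \ref{prop:rough} and \eqref{rates} give
\[
\|\wh H\|_{L^2\cap L^\infty}\lesssim\|\wh U\|_{L^1\cap L^2}\big(\|\Lambda^\alpha u\|_{L^2}+\|\nabla u\|_{L^2}\big)
\lesssim\langle t\rangle^{-\frac{N+1}\beta}.
\]
By \eqref{heat}, $\|e^{-\mu t\Lambda^\alpha}\mathbb Pf\|_{L^2}\lesssim\langle t\rangle^{-N/(2\alpha)}\|\wh f\|_{L^2\cap L^\infty}$. Duhamel's formula and \eqref{conv} complete the proof.
\end{proof}

\subsection{The lower bound}
It remains to prove part (4). We read it off from \eqref{ode} at frequencies $r\sim t^{-1/\beta}$.

\begin{proposition}\label{prop:lower}
Let $\alpha<1$ and $\wh a_0(0)\ne0$. Then, for all large $t$,
\[
\|a(t)\|_{L^2}\gtrsim\langle t\rangle^{-\frac N{2\beta}},\qquad
\|u(t)\|_{L^2}\gtrsim\langle t\rangle^{-\frac{N+2(1-\alpha)}{2\beta}} .
\]
If also $\wh m_0(0)\ne0$, these bounds hold for all $t\ge0$.
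\end{proposition}

\begin{proof}
Since $\rho$ is bounded, it suffices to prove the second bound with $m$ in place of $u$.

\smallskip\noindent\textbf{Step 1}: The density.
For $0<r\le1$, put
\[
z\triangleq\wh a-\frac{i\xi\cdot\wh m}{\mu r^\alpha},\qquad\lambda\triangleq\frac\gamma\mu r^\beta .
\]
By Proposition \ref{prop:rough}, $z-\wh a=O(r^{1-\alpha})$ uniformly in time. By \eqref{ode} and \eqref{F},
\[
\partial_tz+\lambda z=\lambda(z-\wh a)-\frac{i\xi\cdot\wh F}{\mu r^\alpha}=O(\lambda r^{1-\alpha})+O(rE).
\]
Since $E$ is integrable in time, solving this equation gives
\begin{equation}\label{profile}
\wh a(\tau,\xi)=e^{-\lambda\tau}\,\wh a_0(\xi)+O(r^{1-\alpha}),\qquad\text{uniformly in }\tau\ge0 .
\end{equation}
Consider the shell $\Omega_t=\{t^{-1/\beta}\le r\le2t^{-1/\beta}\}$, whose measure is comparable to $t^{-N/\beta}$. On it we have $\lambda t\le4\gamma/\mu$. By \eqref{profile} and the continuity of $\wh a_0$, there are $c_0>0$ and $t_*\ge4$ such that
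\begin{equation}\label{sign}
\Re\frac{\wh a(\tau,\xi)}{\wh a_0(0)}\ge c_0\qquad\text{for }t\ge t_*,\quad\xi\in\Omega_t,\quad0\le\tau\le t .
\end{equation}
Taking $\tau=t$ and integrating over $\Omega_t$ proves the bound for $a$ when $t\ge t_*$.

\smallskip\noindent\textbf{Step 2}: The momentum.
The second equation in \eqref{ode} gives
\[
\wh m(t)=-i\gamma\xi\int_0^te^{-\mu r^\alpha(t-\tau)}\wh a(\tau)\dd\tau
+e^{-\mu r^\alpha t}\wh m_0+\int_0^te^{-\mu r^\alpha(t-\tau)}\wh F(\tau)\dd\tau .
\]
We bound the first term from below by \eqref{sign}. In the last term we use $|\wh F|\lesssim r^\alpha\langle\tau\rangle^{-p}$ and split the integral at $t/2$. For $\xi\in\Omega_t$ this gives
\[
|\wh m(t,\xi)|\ge c\,r^{1-\alpha}\big(1-e^{-\mu r^\alpha t}\big)-C\big(e^{-\mu r^\alpha t/2}+t^{-p}\big).
\]
On $\Omega_t$ we have $r^\alpha t\ge t^{1-\alpha/\beta}$ and $r^{1-\alpha}\ge t^{-(1-\alpha)/\beta}$. Since $\alpha<\beta$ and $(1-\alpha)/\beta<p$, the first term dominates for large $t$. After increasing $t_*$, we get $|\wh m(t,\xi)|\gtrsim t^{-(1-\alpha)/\beta}$ on $\Omega_t$ for $t\ge t_*$. Integration over $\Omega_t$ proves the bound for $m$ at these times.

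\smallskip\noindent\textbf{Step 3}: Bounded times.
By \eqref{ode}, \eqref{F} and Proposition \ref{prop:rough}, $|\partial_t\wh V|\lesssim r^\alpha$ for $r\le1$. Suppose that $\wh a_0(0)$ and $\wh m_0(0)$ are both nonzero. Then there is a fixed ball around $\xi=0$ on which $|\wh a(t,\xi)|\ge\frac12|\wh a_0(0)|$ and $|\wh m(t,\xi)|\ge\frac12|\wh m_0(0)|$ for all $t\le t_*$. Thus $\|a(t)\|_{L^2}$ and $\|m(t)\|_{L^2}$ are bounded away from zero on $[0,t_*]$.
\end{proof}

Since $\wh a_0(0)=\int(\rho_0-1)\dd x$ and $\wh m_0(0)=\int\rho_0u_0\dd x$, Propositions \ref{prop:rough}, \ref{prop:refined} and \ref{prop:lower} together prove Theorem \ref{thm:decay}.

\end{document}
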